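# From Allen–Cahn back to incommensurate bilayers: Smooth sliding ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of relaxation in twisted bilayers assume that the displacement of an atom is a function of its disregistry. We derive this property from an atomistic many-body energy for two deformable, incommensurate 2D lattices. For all small Diophantine twist angles $\theta$, every linearly stable solution of the continuum Allen–Cahn model, however strongly relaxed, lies within $O(\theta)$ of an exact atomistic equilibrium. This equilibrium is a smooth function of the disregistry and slides without static friction. In a neighborhood whose size does not depend on $\theta$, it minimizes the energy, and its slid copies are the only equilibria. For weak coupling at an arbitrary Diophantine angle, we classify all bounded ground states of small strain.

## 1 Introduction

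When two atomic layers are stacked with a small twist $\theta$, their local relative shift, the *disregistry*, varies on the moiré scale $1/\theta$. The atoms relax so as to enlarge the regions of favorable stacking, and this changes the electronic structure substantially [16, 22]. For almost every angle the bilayer has no period, so relaxation is a problem in infinitely many variables.

In practice one minimizes a continuum energy on a torus [2, 3, 16], of the form

$$
\int\Big(W_1(\nabla a_1)+W_2(\nabla a_2)+\lambda\,\Phi(z+a_1-a_2)\Big)\,dz. \tag{1.1}
$$

Here $z$ is the disregistry, $a_j$ is the displacement of layer $j$, $W_j$ is its linear elastic energy, and $\Phi$ is the stacking fault energy. The parameter $\lambda$ is the interlayer coupling divided by $\theta^2$. For large $\lambda$, (1.1) is a functional of Allen–Cahn type, whose minimizers are observed to form domain walls.

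Hott, Watson and Luskin [11] derived the exact thermodynamic limit of the atomistic energy. Like Cazeaux, Luskin and Massatt [3], they assume that the displacements are given by a *hull function*, that is, a function of the disregistry alone. They note that no proof is known in two dimensions that minimizers are given by a continuous hull function. They also ask for an existence and regularity theory for their functional before any Cauchy–Born approximation is made.

For chains, the hull function is provided by Aubry–Mather theory [1, 4]. That theory uses the ordering of the real line, which is not available for vector-valued displacements. The passage from atoms to (1.1) has been studied formally in [8, 24]. Recently, Lan, Hott, Calder and Watson [14] proved convergence of minimizers for two commensurate harmonic chains, and left the two-dimensional case open.

We address these questions for two-dimensional incommensurate multilattices, with nonlinear many-body interactions and with both layers free to relax.

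Our first result, Theorem 2.3, concerns $\theta\to0$ at an arbitrary fixed $\lambda$. Near any linearly stable critical point of (1.1), the exact atomistic equations have a solution with a smooth hull function. The excluded angles in $(0,t)$ have measure $O(t^\tau)$, where $\tau$ can be taken as large as we please. The solution belongs to a smooth family of equilibria along which one layer slides over the other, which is a mathematical form of structural superlubricity [10]. It is a local minimizer. Moreover, *every* equilibrium whose atoms lie within a fixed fraction of a lattice constant of it belongs to this family. Thus the hull function is a conclusion of the theorem and no longer an ansatz.

Our second result, Theorem 2.6, concerns weak coupling at any Diophantine angle. There we prove that the bounded ground states of small strain are exactly the members of the sliding family.

The existence proof is a small divisor argument. Changing variables with the derivative of the hull function goes back to Kozlov [13] and Moser [15], and was developed for lattices by de la Llave [6]. He and You [9] treat scalar Frenkel–Kontorova models on $\mathbb Z^d$ by a factorization of the Hessian similar in form to (3.8) below. Elliptic systems were treated by Chierchia and Falcolini [5] and by Nguyen [17]. Nguyen also calibrates minimal foliations of any codimension by inverting the leafwise Laplacian, and Lemma 4.2 is a lattice counterpart of that idea. For scalar lattice models with a comparison principle, minimality of continuous families of equilibria is proved in [20].

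In our problem the unknowns live on two different lattices. In Theorem 2.3 the hull function is not small, the disregistry map $z+a_1-a_2$ is not assumed invertible, and the Diophantine constant tends to zero with $\theta$. Finally, uniqueness is proved among arbitrary configurations, not only among quasi-periodic ones.

## 2 Model description

### 2.1 Notation

#### 2.1.1 Lattices

For $j=1,2$, let $A_j\in \mathrm{GL}_2(\mathbb R)$ and

$$
\mathcal R_j=A_j\mathbb Z^2,\qquad B_j=2\pi A_j^{-T},\qquad \mathcal R_j^*=B_j\mathbb Z^2 .
$$

A *site* is a point $x$ of the disjoint union $\mathcal R_1\sqcup\mathcal R_2$. In formulas involving a site, $j$ denotes its layer.

**Definition 2.1.** The pair $(\mathcal R_1,\mathcal R_2)$ is *$(K,\tau)$-Diophantine* if $\mathcal R_1\cap\mathcal R_2=\{0\}$ and

$$
\operatorname{dist}(A_1^TA_2^{-T}n,\mathbb Z^2)\ge K|n|^{-\tau}\qquad\text{for all }n\in\mathbb Z^2\setminus\{0\}.
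$$

For two rotated and dilated copies of one lattice, almost every angle is Diophantine [11, Section 2.1].

#### 2.1.2 Energies

A *configuration* is a bounded map $w$ from the sites to $\mathbb R^2\times\mathbb R^m$. Let $P$ be the projection onto the first factor, which we identify with $\mathbb R^2\times\{0\}$. The position of site $x$ is $y(x)=x+Pw(x)$. The other $m\ge0$ coordinates are internal degrees of freedom, such as sublattice shifts.

Fix a finite set $\mathcal N\subset\mathbb Z^2$ containing $(0,0)$, $(1,0)$ and $(0,1)$. The *strain* is the stencil

$$
Dw(x)=\big(w(x+A_j\rho)-Pw(x)\big)_{\rho\in\mathcal N}.
$$

With a coupling constant $\kappa$, the site energy is

$$
E_x(w)=V_j(Dw(x))+\frac\kappa2\sum_{\substack{(x_1,x_2)\in\mathcal R_1\times\mathcal R_2\\ x_j=x}} v\big(y(x_1)-y(x_2),Dw(x_1),Dw(x_2)\big).
$$

**Assumption 1.** The potentials $V_j$ and $v$ are smooth, and $v$ vanishes when its first argument lies outside a fixed ball. Moreover, $V_j(0)=0$, $V_j'(0)=0$, and for some $\alpha_0>0$ and all finitely supported $\phi$,

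$$
\sum_{x\in\mathcal R_j}V_j''(0)[D\phi(x),D\phi(x)]\ge\alpha_0\sum_{x\in\mathcal R_j}|D\phi(x)|^2. \tag{2.1}
$$

Condition (2.1) is the usual phonon stability of a monolayer [7, 19]. If the undeformed monolayer is in equilibrium, subtracting the affine part of $V_j$ gives the normalization without changing energy differences.

The total energy $E=\sum_xE_x$ is formal. The derivative $F_x=\partial E/\partial w(x)$ is a finite sum. So is $E(w')-E(w)$ when $w'$ is a *finite perturbation* of $w$, meaning that they differ at finitely many sites. We call $w$ an *equilibrium* if $F_x(w)=0$ for all $x$.

Let $\mathbb T_j=\mathbb R^2/\mathcal R_{3-j}$, $s_1=1$ and $s_2=-1$. A *hull function* is a pair $u=(u_1,u_2)$ of maps $u_j:\mathbb T_j\to\mathbb R^{2+m}$. For $c=(c_1,c_2)\in\mathbb R^4$, we define

$$
(T_cu)_j=c_j+u_j(\cdot+c_1-c_2),\qquad w^c(x)=(T_cu)_j(s_jx). \tag{2.2}
$$

Changing $c_1-c_2$ slides one layer over the other. Put $Du_j(z)=\big(u_j(z+(A_1-A_2)\rho)-Pu_j(z)\big)_{\rho}$ and

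$$
\mathcal E(u)=\sum_j\int_{\mathbb T_j}V_j(Du_j)\,dz+\kappa\int_{\mathbb R^2}v(z+Pu_1-Pu_2,Du_1,Du_2)\,dz. \tag{2.3}
$$

Averaging $E_x(w^c)$ over $c\in\mathbb R^4/(\mathcal R_1\times\mathcal R_2)$ shows that the mean energy per unit area is $\mathcal E(u)/|\det A_1\det A_2|$. This is the thermodynamic limit of [11] for our potentials, written in disregistry coordinates.

#### 2.1.3 The continuum limit

**Assumption 2.** The data $A_j,V_j,v$ depend smoothly on $\varepsilon\in[0,1]$ and satisfy Assumption 1 uniformly. At $\varepsilon=0$ we have $A_1=A_2=A$, and the smooth matrix function $\Theta=(A_1-A_2)/\varepsilon$ is invertible there. The coupling is $\kappa=\lambda\varepsilon^2$, with $\lambda\in\mathbb R$ fixed.

The main example is a rotation of the two layers by $\mp\theta/2$, with $\varepsilon=\theta$. Lattice mismatch is covered as well.

In the rest of this subsection, $\Theta$, $V_j$ and $v$ are evaluated at $\varepsilon=0$. Let $\mathcal R=A\mathbb Z^2$, let $\mathcal R^*$ be its reciprocal lattice, and put $\Phi(z)=\sum_{R\in\mathcal R}v(z+R,0,0)$. For $k\in\mathbb R^2$ and a function $(a,p)$ with values in $\mathbb C^2\times\mathbb C^m$, set

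$$
\nabla_0^k(a,p)=\big((\Theta\rho\cdot\nabla+ik\cdot A\rho)a,\;p\big)_{\rho\in\mathcal N},\qquad \nabla_0=\nabla_0^0 .
$$

The continuum energy of an $\mathcal R$-periodic pair $U$ is

$$
\mathcal E_0(U)=\int_{\mathbb R^2/\mathcal R}\Big(\sum_j\tfrac12V_j''(0)[\nabla_0U_j,\nabla_0U_j]+\lambda\Phi(z+PU_1-PU_2)\Big)dz .
$$

Minimizing pointwise over the internal variables gives (1.1). The Bloch forms of the Hessian at $U^0$ are

$$
Q^0_k(f)=\int\Big(\sum_jV_j''(0)[\nabla_0^kf_j,\overline{\nabla_0^kf_j}]+\lambda\Phi''(z+PU^0_1-PU^0_2)[Pf_1-Pf_2,\overline{Pf_1-Pf_2}]\Big)dz .
$$

Up to unitary equivalence, they are periodic in $k$ with respect to the reciprocal moiré lattice $\mathcal R^*_{\mathcal M}=A^{-T}\Theta^T\mathcal R^*$. The *sliding modes* of a pair $U$ are

$$
Z_c=(c_j+\partial_cU_j)_{j=1,2},\qquad \partial_c=(c_1-c_2)\cdot\nabla,\qquad c\in\mathbb C^4 .
$$

**Definition 2.2.** A smooth critical point $U^0$ of $\mathcal E_0$ is *stable* if the kernel of $Q_0^0$ consists of its sliding modes and, for some $\alpha>0$ and all $k$ and $f$,

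$$
Q_k^0(f)\ge\alpha\operatorname{dist}(k,\mathcal R^*_{\mathcal M})^2\|f\|_{L^2}^2 .
$$

In other words, the moiré phonon spectrum is nonnegative, and it reaches zero only along four acoustic branches with nonzero sound speeds.

To compare $U^0$ with hull functions, we put

$$
U^\star_j(z)=U_j^0(AA_{3-j}^{-1}z),\qquad N=\operatorname{diag}(I_2,\varepsilon I_m).
$$

### 2.2 Results for small twist angles

**Theorem 2.3.** *Let Assumption 2 hold, let $U^0$ be stable, and let $K>0$ and $\tau>2$. There are constants $\varepsilon_0,\delta>0$ and $C_n$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $(\mathcal R_1,\mathcal R_2)$ is $(K\varepsilon,\tau)$-Diophantine, then there is a smooth hull function $u=NU$ such that:*

**(a)** *Every $w^c$, $c\in\mathbb R^4$, is an equilibrium, and $\|U-U^\star\|_{C^n}\le C_n\varepsilon$ for all $n$.*

**(b)** *If $w\ne w^c$ is a finite perturbation of $w^c$ with $\|w-w^c\|_\infty\le\delta$, then $E(w)-E(w^c)>0$.*

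**(c)** *If $w$ is any equilibrium with $\|w-w^c\|_\infty\le\delta$ for some $c$, then $w=w^{c'}$ for some $c'$.*

**(d)** *The function $u$ minimizes $\mathcal E$ among measurable hull functions $\tilde u$ with $\|\tilde u-u\|_{L^\infty}<\delta$. Every critical point of $\mathcal E$ in this ball has the form $T_cu$, and is therefore smooth.*

The next two propositions concern the hypotheses. They are proved in Appendices A and B.

**Proposition 2.4.** *Let Assumption 2 hold, let $\tau>2$, and let $K$ be small enough. The set of $\varepsilon\in(0,t)$ for which the pair is not $(K\varepsilon,\tau)$-Diophantine has measure $O(t^\tau)$ as $t\to0$.*

**Proposition 2.5.** *Under Assumption 2, a stable critical point exists in each of the following cases.*

1. *The lattices and potentials are arbitrary, and $|\lambda|$ is small enough.*
2. *The parameter $\lambda$ is arbitrary. The layers are twisted copies of $\mathbb Z^2$ with $m=0$, they have the same isotropic elasticity with positive Lamé parameters, and $\lambda\Phi(z)=\Phi_1(z_1)+\Phi_1(z_2)$ for some function $\Phi_1$.*

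### 2.3 Results for arbitrary twist angles

We call $w$ a *$\delta$-ground state* if $E(w')-E(w)\ge0$ for every finite perturbation $w'$ with $\|Dw'\|_\infty\le\delta$. The displacements of the competitor $w'$ may be arbitrarily large.

**Theorem 2.6.** *Fix a Diophantine pair of lattices and potentials satisfying Assumption 1. There are $\kappa_0>0$ and $\delta>\delta'>0$ such that the following holds for $|\kappa|\le\kappa_0$. There is a smooth hull function $u$ with $\|u\|_{C^n}\le C_n|\kappa|$ for which every $w^c$ is an equilibrium and* (b)–(d) *hold. Moreover,*

$$
\{w:\ w\text{ is a }\delta\text{-ground state and }\|Dw\|_\infty\le\delta'\}=\{w^c:\ c\in\mathbb R^4\}.
$$

In particular, a bounded configuration of small strain that minimizes the energy under all finite perturbations is a smooth function of the disregistry.

### 2.4 Discussion of results

Parts (b) and (c), together with Theorem 2.6, justify the parametrization used in [3, 11]. Part (d) gives existence, local uniqueness and regularity for the exact functional of [11]. Part (a) justifies (1.1) with a rate of convergence.

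The results have the following limitations.

- For hexagonal layers at large $\lambda$, stability of $U^0$ is a hypothesis. It concerns only a periodic linear operator, and it agrees with the in-plane phonon spectra computed for graphene in [12, 18], but we do not prove it.
- Vertical displacements can be included among the internal variables if the layers are confined. The flexural modes of a free-standing sheet violate (2.1) and are not covered.
- We make no claim about non-Diophantine angles, about configurations with defects, or about the limit $\theta\to0$ at fixed $\kappa$.

### 2.5 Sketch of the proof

Small divisors occur when a point of $\mathcal R_1^*$ is very close to a point of $\mathcal R_2^*$. At those frequencies only, we replace plane waves by modulated sliding modes. The Hessian then factors through the small divisors. We show that the remaining factor is coercive by comparing its finite sections with the forms $Q_k^0$. A Nash–Moser iteration, uniform in $\varepsilon$, then gives $u$.

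Next we write an arbitrary configuration as a slowly modulated member of the sliding family plus a remainder. Up to a null Lagrangian, the energy density vanishes to second order along the whole family. Minimality follows from this, and so do the classification results, by Liouville-type arguments.

## 3 Existence of smooth hull functions

We treat both theorems together. *Regime (M)* is that of Theorem 2.3, and there we put $\beta=\varepsilon$. *Regime (W)* is that of Theorem 2.6, and there we put

$$
\varepsilon=1,\qquad\lambda=\kappa,\qquad\Theta=A_1-A_2,\qquad U^\star=0,\qquad\beta=|\kappa|.
$$

In both regimes $\beta$ is small. The positive constants $C$ and $\alpha$ are independent of $\beta$ unless we indicate otherwise.

We write $\|\cdot\|_n$ for the norm of $H^n(\mathbb T_1)\oplus H^n(\mathbb T_2)$. The integer $\sigma$ depends only on $\tau$ and is enlarged finitely many times. Throughout this section, $U$ is a smooth pair with

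$$
\|U-U^\star\|_{2\sigma}\le\eta_0, \tag{3.1}
$$

where $\eta_0\le1$ is small. We abbreviate $\mathsf m_n=1+\|U\|_{n+\sigma}$.

### 3.1 The rescaled equation

Define

$$
\nabla_\varepsilon^kf_j=\varepsilon^{-1}\big(e^{i\varepsilon k\cdot A_j\rho}Nf_j(\cdot+\varepsilon\Theta\rho)-Pf_j\big)_{\rho\in\mathcal N},\qquad\nabla_\varepsilon=\nabla_\varepsilon^0,
$$

and let $\mathsf z=(z+PU_1-PU_2,\,\varepsilon\nabla_\varepsilon U_1,\,\varepsilon\nabla_\varepsilon U_2)$. Denote the partial gradients of $v$ by $v_0,v_1,v_2$. The $L^2$-gradient of $U\mapsto\varepsilon^{-2}\mathcal E(NU)$ is

$$
\mathcal F_j(U)=\nabla_\varepsilon^*\,\varepsilon^{-1}V_j'(\varepsilon\nabla_\varepsilon U_j)+\lambda\sum_{R\in\mathcal R_{3-j}}\big(s_jv_0(\mathsf z)+\varepsilon\nabla_\varepsilon^*v_j(\mathsf z)\big)(\cdot+R).
$$

For $u=NU$ we have $NF_x(w^c)=\varepsilon^2\mathcal F_j(U)(s_jx+c_1-c_2)$. We therefore need to solve $\mathcal F(U)=0$.

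For bounded $k$, the operator $\nabla^k_\varepsilon$, its adjoint and their $k$-derivatives are uniformly bounded from $H^{n+1}$ to $H^n$. On smooth functions they differ from their limits at $\varepsilon=0$ by $O(\varepsilon)$. The function $\varepsilon^{-1}V_j'(\varepsilon\xi)$ is smooth up to $\varepsilon=0$. The standard product and composition estimates thus give, for $\|h\|_\sigma\le1$,

$$
\begin{gathered}
\|\mathcal F(U^\star)\|_n\le C_n\beta,\qquad \|\mathcal F(U)\|_n\le C_n\mathsf m_n,\\
\|\mathcal F'(U)h\|_0\le C\|h\|_\sigma,\qquad\|\mathcal F(U+h)-\mathcal F(U)-\mathcal F'(U)h\|_0\le C\|h\|_\sigma^2 .
\end{gathered}\tag{3.2}
$$

In regime (M), the first bound uses that $U^0$ is critical for $\mathcal E_0$.

Let $J^kf=(e^{i\varepsilon k\cdot z}Pf_1-Pf_2,\ \varepsilon e^{i\varepsilon k\cdot z}\nabla_\varepsilon^kf_1,\ \varepsilon\nabla_\varepsilon^kf_2)$. Let $H_k$ be the operator of the Hermitian form

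$$
Q_k(f,f')=\sum_j\int_{\mathbb T_j}V_j''(\varepsilon\nabla_\varepsilon U_j)[\nabla_\varepsilon^kf_j,\overline{\nabla_\varepsilon^kf'_j}]+\lambda\int_{\mathbb R^2}v''(\mathsf z)[J^kf,\overline{J^kf'}]. \tag{3.3}
$$

Then $H:=H_0=\mathcal F'(U)$. We write $Q_k(f)=Q_k(f,f)$ and $\dot Q=\nabla_kQ_k|_{k=0}$. The same product estimates give

$$
\|\nabla_k^lH_kZ_c\|_n\le C_n\mathsf m_n|c|\qquad(|k|\le1,\ l\le2). \tag{3.4}
$$

For $g=(G_1,G_2)\in\mathcal R_1^*\times\mathcal R_2^*$, put

$$
e_gf=(e^{iG_2\cdot z}f_1,\,e^{iG_1\cdot z}f_2),\qquad k_g=(G_2-G_1)/\varepsilon .
$$

Since $e^{iG_{3-j}\cdot\varepsilon\Theta\rho}=e^{i\varepsilon k_g\cdot A_j\rho}$, substitution in (3.3) gives the first of the relations

$$
He_g=e_gH_{k_g},\qquad |k_g|\ge\alpha(1+|g|)^{-\tau}\quad(g\ne0). \tag{3.5}
$$

The second is the Diophantine condition, because $B_1^{-1}B_2=A_1^TA_2^{-T}$.

**Lemma 3.1 (Sliding identities).** *Write $\mathcal F=\mathcal F(U)$. For $b,c\in\mathbb R^4$ we have $\langle\mathcal F,Z_c\rangle=0$, $HZ_c=\partial_c\mathcal F$, and*

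$$
\dot Q(Z_b,Z_c)=-i\varepsilon\Big((c_1-c_2)\langle\mathcal F_1,(Z_b)_1\rangle-(b_1-b_2)\langle\mathcal F_1,(Z_c)_1\rangle\Big).
$$

*Proof.* The first two identities are the derivatives of $\mathcal E(T_cu)=\mathcal E(u)$ and $\mathcal F(T_cU)=\mathcal F(U)(\cdot+c_1-c_2)$.

Each integrand in (2.3) depends on finitely many values $u^\iota(z)=u_j(z+\varepsilon\Theta\rho)$, where $\iota=(j,\rho)$. In (3.3) the corresponding value of $f$ carries a phase $e^{i\varepsilon k\cdot x^\iota}$. Here $x^\iota=z+A_1\rho$ for layer 1 in the interlayer term, and $x^\iota=A_j\rho$ otherwise.

Let $\mathsf S_\iota(z)$ be the derivative of the integrand with respect to $u^\iota$. Replacing $u$ by $T_cu$ translates $\mathsf S_\iota$, so its variation in the direction $NZ_c$ is $\partial_c\mathsf S_\iota$. Summing over the three integrals and over $\iota$, we find

$$
\varepsilon^2\dot Q(Z_b,Z_c)=i\varepsilon\sum\int x^\iota\big(NZ_b^\iota\cdot\partial_c\mathsf S_\iota-NZ_c^\iota\cdot\partial_b\mathsf S_\iota\big)\,dz .
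$$

Integrate by parts. Since $\partial_cZ_b=\partial_bZ_c$, only the derivatives of $x^\iota$ survive. The coefficient of $-i\varepsilon(c_1-c_2)$ is then the first variation of the interlayer energy in the direction $(N(Z_b)_1,0)$. The monolayer energy has zero variation in this direction, because it is invariant under translating $z$ and under adding a constant to $Pu_1$. So this coefficient equals $\varepsilon^2\langle\mathcal F_1,(Z_b)_1\rangle$. The other term is treated in the same way. ∎

Letting $\varepsilon\to0$, we obtain $Q_0^0(Z_c,\cdot)=0$ and $\dot Q^0(Z_b,Z_c)=0$ at every smooth critical point of $\mathcal E_0$.

### 3.2 Factorization of the Hessian

Consider the orthonormal Fourier basis $(\varphi_\mu)$. A *mode* $\mu$ consists of a layer $j$, a frequency $G_\mu\in\mathcal R^*_{3-j}$, and one of the $2+m$ coordinate directions. It is *acoustic* if this direction lies in $\mathbb R^2$.

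Complete $G_\mu$ to a pair $g_\mu\in\mathcal R_1^*\times\mathcal R_2^*$ by choosing a nearest point of $\mathcal R_j^*$. Then $\varphi_\mu=e_{g_\mu}\xi_\mu$ with $\xi_\mu$ constant. Put $k_\mu=k_{g_\mu}$ and $\langle\mu-\nu\rangle=1+|G_\mu-G_\nu|$. The latter is comparable to $1+|g_\mu-g_\nu|$.

Let $\Lambda$ be the diagonal operator with $\Lambda_\mu=|k_\mu|$ for acoustic modes and $\Lambda_\mu=1$ otherwise. Its kernel is the space $\mathbb C^4$ of constant displacements. Since $\mathcal N$ contains $0$ and the two unit vectors, and since (2.1) extends to plane waves,

$$
\alpha\|\Lambda f\|_0\le\|\nabla_\varepsilon f\|_0\le C\|\Lambda f\|_0,\qquad\sum_j\int V_j''(0)[\nabla_\varepsilon f_j,\overline{\nabla_\varepsilon f_j}]\ge\alpha\|\Lambda f\|_0^2. \tag{3.6}
$$

Fix $r\in(0,1)$ smaller than a quarter of the length of every nonzero vector of $\mathcal R^*_{\mathcal M}$ in regime (M), and of $\mathcal R_1^*$ and $\mathcal R_2^*$ in regime (W). We call $g$ *resonant* if $|k_g|<r$. In that case $G_1$ and $G_2$ are each other's unique nearest points. We call $\mu$ *resonant* if it is acoustic and $g_\mu$ is resonant. Each resonant $g$ thus carries four resonant modes, and all other modes have $\Lambda_\mu\ge r$. Define

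$$
M\varphi_\mu=e_{g_\mu}\zeta_\mu,\qquad \zeta_\mu=\begin{cases}Z_{\xi_\mu}&\text{if }\mu\text{ is resonant},\\ \xi_\mu&\text{otherwise.}\end{cases}
$$

**Lemma 3.2.** *We have $|M_{\mu\nu}|\le C_n\mathsf m_n\langle\mu-\nu\rangle^{-n}$. If $\beta$ and $\eta_0$ are small, then $\|M^{-1}\|_{L^2\to L^2}\le C$.*

*Proof.* The entries of $Y=M-I$ are Fourier coefficients of $\nabla U$, which gives the first claim. They vanish when $g_\mu=g_\nu$, because $\nabla U$ has mean zero. Let $\Pi$ be the projection onto the resonant modes. Then $Y=Y\Pi$, so $Y^l=Y(\Pi Y)^{l-1}$. By the Neumann series, it suffices to show that $\|\Pi Y\|\le1/2$.

In regime (W) we have $\|Y\|\le C\eta_0$. In regime (M), for $g=(B_1n',B_2n)$,

$$
k_g=\varepsilon^{-1}(B_2-B_1)n+\varepsilon^{-1}B_1(n-n'),\qquad\varepsilon^{-1}(B_2-B_1)=A_2^{-T}\Theta^TB_1. \tag{3.7}
$$

The last matrix converges to a basis matrix of $\mathcal R^*_{\mathcal M}$. If $n=n'\ne0$, it follows that $|k_g|\ge2r$. If $n\ne n'$ and $|g|\le\alpha/\varepsilon$ with $\alpha$ small, the second term dominates and again $|k_g|\ge2r$. Distinct resonant pairs are therefore at distance at least $\alpha/\varepsilon$, and Schur's test gives $\|\Pi Y\|\le C\varepsilon$. ∎

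**Proposition 3.3.** *There is a Hermitian matrix $\mathcal A$, equal to the identity on $\ker\Lambda$, such that*

$$
M^*HM=\Lambda\mathcal A\Lambda+\mathcal B,\qquad|\mathcal A_{\mu\nu}|\le C_n\mathsf m_n\langle\mu-\nu\rangle^{-n},\qquad\|\mathcal B\|_{L^2\to L^2}\le C\|\mathcal F(U)\|_\sigma. \tag{3.8}
$$

*Proof.* By (3.5), the entries of $M^*HM$ are

$$
\langle e_{g_\nu}H_{k_\nu}\zeta_\nu,\ e_{g_\mu}\zeta_\mu\rangle. \tag{3.9}
$$

We define a Hermitian matrix $\mathcal L$ by modifying these entries. Every unordered pair of modes can be ordered so that it is of one of the following types. We fix such an order, and define the transposed entry by complex conjugation.

*Type 1: neither mode is resonant.* We keep (3.9). The functions $\nabla_\varepsilon\varphi_\mu$ and $J^0\varphi_\mu$ are plane waves of frequency $G_\mu$ and amplitude at most $C\Lambda_\mu$. By (3.3), the entry is at most $C\Lambda_\mu\Lambda_\nu$ times the size of the Fourier transforms of the coefficients at $G_\mu-G_\nu$.

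*Type 2: $\nu$ is resonant, and either $\mu$ is not resonant, or $g_\mu\ne g_\nu$ and $\Lambda_\mu\ge\Lambda_\nu$.* We replace $H_{k_\nu}$ by $H_{k_\nu}-H_0$. By (3.4), the new entry is at most $C_n\Lambda_\nu\mathsf m_n\langle\mu-\nu\rangle^{-n}$. Moreover, $\Lambda_\mu\ge\alpha\langle\mu-\nu\rangle^{-\tau}$. This is clear if $\mu$ is not resonant, and otherwise it follows from (3.5) and

$$
2\Lambda_\mu\ge|k_\mu-k_\nu|=|k_{g_\mu-g_\nu}|.
$$

So we gain the factor $\Lambda_\mu$ at the cost of $\lceil\tau\rceil$ derivatives.

*Type 3: both modes are resonant and $g_\mu=g_\nu$.* The entry is $Q_k(\zeta_\nu,\zeta_\mu)$ with $k=k_\nu$. We replace $Q_k$ by $Q_k-Q_0-k\cdot\dot Q$. The new entry is at most $C|k|^2=C\Lambda_\mu\Lambda_\nu$.

After enlarging $\sigma$, we have $|\mathcal L_{\mu\nu}|\le C_n\Lambda_\mu\Lambda_\nu\mathsf m_n\langle\mu-\nu\rangle^{-n}$ in all cases. We define $\mathcal A_{\mu\nu}=\mathcal L_{\mu\nu}/(\Lambda_\mu\Lambda_\nu)$ whenever the denominator is nonzero. By Lemma 3.1, every subtracted term is at most $C\|\mathcal F\|_\sigma\langle\mu-\nu\rangle^{-3}$. Schur's test gives the bound on $\mathcal B$. ∎

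### 3.3 Coercivity

For $\mathcal R$-periodic pairs, let $\|f\|_*^2=\|Pf\|_{H^1}^2+\|f\|_{L^2}^2$. The following consequence of stability is proved in Appendix B.

**Lemma 3.4.** *Let $U^0$ be stable, and let $\mathcal K$ be a compact set that meets $\mathcal R^*_{\mathcal M}$ only at $0$. If $k\in\mathcal K$, $c\in\mathbb C^4$, and $P\psi_1$ and $P\psi_2$ have mean zero, then*

$$
Q_k^0(Z_c+\psi)\ge\alpha\big(|k|^2|c|^2+\|\psi\|_*^2\big).
$$

*In particular, $Q_k^0(f)\ge\alpha\|f\|_*^2$ for all $f$ if $k\in\mathcal K$ and $|k|\ge r$.*

**Proposition 3.5.** *If $\beta$ and $\eta_0$ are small enough, then $\mathcal A\ge\alpha$.*

*Proof.* We first localize in frequency. Take a real $\vartheta\in C_c^\infty$ supported in the unit ball with $\int\vartheta^2=1$. Let $\vartheta_\xi$ be the diagonal operator with entries $R^{-1}\vartheta((G_\mu-\xi)/R)$. Since

$$
\int(\vartheta_\xi)_\mu(\vartheta_\xi)_\nu\,d\xi=1+O(|G_\mu-G_\nu|/R),
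$$

the bound (3.8) with $n=4$ yields

$$
\langle\mathcal Af,f\rangle\ge\int\langle\mathcal A\vartheta_\xi f,\vartheta_\xi f\rangle\,d\xi-\frac CR\|f\|_0^2 .
$$

It therefore suffices to find $\alpha_*>0$, independent of $R$, with the following property. Take any sequence with $\beta\to0$ and $\eta_0\to0$, and any sequence of frequency balls of radius $R$. Then, along a subsequence, the restrictions of $\mathcal A$ to these balls are at least $\alpha_*-o(1)$.

In regime (W), the formulas in Proposition 3.3 show that these restrictions differ by $o(1)$ from those for $\lambda=0$ and $U=0$. In that case $M=I$ and $\mathcal B=0$, and (3.6) applies.

In regime (M), we pass to a subsequence along which one of two cases holds.

*Case 1: the minimum of $|k_\mu|$ over the ball tends to infinity.* All entries are then of Type 1. The interlayer part is $o(1)$, because $|J^0\varphi_\mu|/\Lambda_\mu\le C(\varepsilon+|k_\mu|^{-1})$. Also $V_j''(\varepsilon\nabla_\varepsilon U_j)=V_j''(0)+O(\varepsilon)$. So (3.6) applies again.

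*Case 2: some $k_\mu$ stays bounded.* Let $g_n=(B_1n,B_2n)$. Among the pairs $g_\mu+g_n$, choose $g$ for which $k=k_g$ is shortest. By (3.7), $k$ lies in the Voronoi cell of a lattice converging to $\mathcal R^*_{\mathcal M}$. Hence $k$ lies in a fixed set $\mathcal K$ as in Lemma 3.4.

For small $\varepsilon$, every mode $\nu$ in the ball has $g_\nu=g+g_n$ with $n$ bounded. If $n\ne0$, then $|k+k_{g_n}|\ge|k_{g_n}|/2>r$, so only $n=0$ can be resonant. Write a vector supported in the ball as $f=e_g(c+\psi)$, where $e_gc$ is its resonant part and $\psi$ is a trigonometric polynomial of bounded degree. By construction,

$$
\langle\mathcal A\Lambda f,\Lambda f\rangle=(Q_k-Q_0-k\cdot\dot Q)(Z_c)+2\operatorname{Re}\,(Q_k-Q_0)(Z_c,\psi)+Q_k(\psi). \tag{3.10}
$$

Identify each $\mathbb T_j$ linearly with $\mathbb R^2/\mathcal R$. On the finitely many smooth functions involved, $Q_k$ converges to $Q_k^0$ locally uniformly in $k$, together with two $k$-derivatives. By Taylor's formula, (3.10) differs from the same expression for $Q^0$ and $U^0$ by $o(1)(|k|^2|c|^2+\|\psi\|_*^2)$. By the remark after Lemma 3.1, that expression equals $Q^0_k(Z_c+\psi)$.

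If $g$ is resonant, then $P\psi$ has mean zero. Otherwise $c=0$ and $|k|\ge r$. In either case Lemma 3.4 applies. Finally, $\|\Lambda f\|_0^2\le C(|k|^2|c|^2+\|\psi\|_*^2)$ with $C$ independent of $R$. ∎

### 3.4 Solution of the hull equation

**Proposition 3.6.** *For $U$ satisfying (3.1), there is a smooth real pair $h=h(U)$ with*

$$
\|h\|_n\le C_n\big(\|\mathcal F(U)\|_{n+\sigma}+\mathsf m_n\|\mathcal F(U)\|_\sigma\big),\qquad\|\mathcal F(U)+\mathcal F'(U)h\|_0\le C\|\mathcal F(U)\|_\sigma^2. \tag{3.11}
$$

*Proof.* For a matrix $T$, let $[T]_n$ be the $C^n$ norm of the operator-valued function

$$
t\mapsto\big(e^{it\cdot(G_\mu-G_\nu)}T_{\mu\nu}\big)_{\mu,\nu},
$$

which is the conjugate of $T$ by translation through $t\in\mathbb R^2$. Schur's test gives $[T]_n\le C_n\sup\langle\mu-\nu\rangle^{n+3}|T_{\mu\nu}|$. The Leibniz rule and the interpolation inequalities for $C^n$ and $H^n$ give

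$$
\|Tf\|_n\le C_n\big([T]_0\|f\|_n+[T]_n\|f\|_0\big).
$$

They also give $[T^{-1}]_n\le C_n[T]_n$ when $T$ and $T^{-1}$ are uniformly bounded on $L^2$. By the preceding results, $[M]_n+[M^*]_n+[\mathcal A^{-1}]_n\le C_n\mathsf m_n$.

Define $\Lambda^{-1}$ to be zero on $\ker\Lambda$. By (3.5), it loses at most $\lceil\tau\rceil$ derivatives. Set

$$
f=-\Lambda^{-1}\mathcal A^{-1}\Lambda^{-1}M^*\mathcal F,\qquad h=\operatorname{Re}Mf .
$$

The first estimate follows after enlarging $\sigma$. Since $\langle\mathcal F,Z_c\rangle=0$, the vector $M^*\mathcal F$ is orthogonal to $\ker\Lambda$. Hence $M^*(\mathcal F+HMf)=\mathcal Bf$. Lemma 3.2 and (3.8) give the second estimate, because $H$ and $\mathcal F$ are real. ∎

The Nash–Moser iteration in Appendix C now gives the following result.

**Proposition 3.7.** *For small $\beta$, there is a smooth $U$ with $\mathcal F(U)=0$ and $\|U-U^\star\|_n\le C_n\beta$ for all $n$.*

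This proves Theorem 2.3(a) and the existence statement in Theorem 2.6.

## 4 Proofs of results

From now on, $u=NU$ is the solution just constructed. We measure positions $X\in\mathbb R^2$ in units of the moiré length $1/\varepsilon$. The letter $L$ denotes a radius that is independent of $\beta$ and may be enlarged finitely many times. Fix a smooth $\chi\ge0$, supported in the unit ball, with $\sum_{i\in\mathbb Z^2}\chi(\cdot-i)=1$. Then $\int\chi=1$.

### 4.1 Stability in real space

For a finite set $S$ of sites, let

$$
|\phi|_S^2=\varepsilon^2\sum_{x\in S}|P\phi(x)|^2,\qquad\|\phi\|_S^2=|\phi|_S^2+\sum_{x\in S}|D\phi(x)|^2 .
$$

The average of $\nabla u_j(s_jx+z)$ over the sites of layer $j$ in a ball of radius $L_0/\varepsilon$ is small, uniformly in $z$ and in the ball. In regime (M) it is a Riemann sum of a periodic function with mean zero, and is $O(L_0^{-1}+\varepsilon)$. In regime (W) it is $O(\kappa)$.

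Fix $L_0$ large. Suppose that $S$ has $O(\varepsilon^{-2})$ elements and contains such a ball in each layer. Averaging (2.2) over these balls gives

$$
\alpha|c-c'|\le|w^c-w^{c'}|_S\le\|w^c-w^{c'}\|_S\le C|c-c'|. \tag{4.1}
$$

The linearized bounds hold for $Z^cb:=\frac d{dt}w^{c+tb}|_{t=0}$, with $|b|$ in place of $|c-c'|$. Let

$$
S_L^c(X)=\{x:|\varepsilon(x+c_j)-X|<L\}.
$$

**Lemma 4.1.** *For every large $L$, every $c$, and every finitely supported $\phi$,*

$$
\int_{\mathbb R^2}\min_{b\in\mathbb R^4}\|\phi-Z^cb\|^2_{S_L^c(X)}\,dX\le C_L\,E''(w^c)[\phi,\phi].
$$

*Proof.* For a smooth real pair $f$, let $f^c(x)=Nf_j(s_jx+c_1-c_2)$. We first show that

$$
\int_{\mathbb R^4/(\mathcal R_1\times\mathcal R_2)}\min_b\|f^c-Z^cb\|^2_{S^c_{L+1}(0)}\,dc\le C\,Q_0(f). \tag{4.2}
$$

By Lemma 3.2, we can write $f=\psi+\sum_ge_gZ_{b_g}$. Here $g$ runs over the resonant pairs, and $\psi$ has no resonant modes. Since $\mathcal B=0$, Proposition 3.5 gives

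$$
\sum_g|k_g|^2|b_g|^2+\|\psi\|_0^2+\|\nabla_\varepsilon\psi\|_0^2\le C\,Q_0(f).
$$

With $g\star c=G_2\cdot c_2-G_1\cdot c_1$, we have

$$
f^c(x)=\psi^c(x)+Z^c(x)\,b^c(\varepsilon(x+c_j)),\qquad b^c(X)=\sum_gb_g\,e^{ik_g\cdot X-ig\star c}.
$$

Choose $b=\operatorname{Re}b^c(0)$ in (4.2). The term $\psi^c$ contributes at most $C(\|\psi\|_0^2+\|\nabla_\varepsilon\psi\|_0^2)$. The other term is bounded by the mean square of $\sup_{|X|\le L+C}|\nabla b^c(X)|$. By Sobolev embedding in $X$, Parseval's identity in $c$, and $|k_g|<1$, this is at most $C\sum_g|k_g|^2|b_g|^2$. This proves (4.2).

Now fix $c$, $\phi$ and $R>0$. Let $\vartheta$ be a real bump function with $\int\vartheta^2=1$ and very small support around $0$. Let $f_j$ be the $\mathcal R_{3-j}$-periodization of

$$
\sum_{x\in\mathcal R_j}N^{-1}\phi(x)\,\vartheta(z-s_jx-c_1+c_2).
$$

Since $\mathcal R_1\cap\mathcal R_2=\{0\}$, different pairs of sites have different differences $x_1-x_2$. The finitely many bumps that occur in (3.3) are therefore disjoint, and

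$$
Q_0(f)=\varepsilon^{-2}\int\vartheta(t)^2E''(w^{c+(t,0)})[\phi,\phi]\,dt .
$$

For the same reason, the map $(t,X)\mapsto c'=c+(t,0)-(X,X)/\varepsilon$ is injective modulo $\mathcal R_1\times\mathcal R_2$ for $t\in\operatorname{supp}\vartheta$ and $|X|\le R$. Its Jacobian is $\varepsilon^{-2}$. We have $S^{c'}_{L+1}(0)\supset S^c_L(X)$ and $Z^{c'}=Z^{c+(t,0)}$, and $f^{c'}=\vartheta(t)\phi$ on all the sites involved.

Restrict the integral in (4.2) to these $c'$. Shrink the support of $\vartheta$ to $0$, noting that the minimum is continuous in $t$ by (4.1). Finally let $R\to\infty$. ∎

### 4.2 Calibration

Let $\gamma=(\gamma_1,\gamma_2):\mathbb R^2\to\mathbb R^4$ be smooth and bounded, with $|\nabla\gamma|\le1/2$. For a site $x$, define $X_x$ by the contraction principle, and then a modulated configuration $w_\gamma$:

$$
X_x=\varepsilon\big(x+\gamma_j(X_x)\big),\qquad w_\gamma(x)=w^{\gamma(X_x)}(x).
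$$

For a constant field $\gamma=c$, this is the equilibrium $w^c$.

Consider a family of functionals of $\gamma$, each attached to a point $X$. We call the family *regular* if it has two properties.

- Each member depends only on $\gamma$ in the ball $B(X,L)$.
- For every $l\ge0$ there is an $n$ such that its $l$-th derivative in directions $\zeta_1,\dots,\zeta_l$ is at most $C\prod_p\|\zeta_p\|_{C^n(B(X,L))}$ whenever $\|\nabla\gamma\|_{C^n}\le1/2$. The constant is uniform over the family and in $\beta$.

The functionals

$$
\varepsilon^{-1}Dw_\gamma(x),\qquad\varepsilon^{-2}E_x(w_\gamma),\qquad\varepsilon^{-2}NF_x(w_\gamma), \tag{4.3}
$$

attached to $X_x$, are regular. The derivatives of order $l\ge1$ of $X_x$ and $w_\gamma(x)$ obey the same bounds. To see this, note that $w_\gamma(x)=N\mathsf w_j(\varepsilon x)$, where

$$
\mathsf w_j(\xi)=\gamma_j(X)+U_j\big(\Theta A_j^{-1}\xi+\gamma_1(X)-\gamma_2(X)\big),\qquad X=\xi+\varepsilon\gamma_j(X).
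$$

All derivatives of $\mathsf w_j$ in $\xi$ and $\gamma$ are bounded uniformly in $\varepsilon$, so each lattice difference gains a factor $\varepsilon$. We have $V_j(0)=0$ and $V_j'(0)=0$, and the monolayer part of $PF_x$ is a sum of lattice differences of components of $V_j'(Dw_\gamma)$. Each site occurs in boundedly many interlayer terms, and these carry the factor $\lambda\varepsilon^2$. This proves the claim.

In regime (W), a superscript $\circ$ marks objects constructed with $u=0$ and $\kappa=0$. Since $u=O(\kappa)$ in every $C^n$, the functionals (4.3) differ from their $\circ$ versions by $\kappa$ times a regular family.

**Lemma 4.2.** *There is a regular family $\tilde f_X$ such that $\tilde f_X$ and $\tilde f_X'$ vanish at every constant field, and*

$$
E(w_{\gamma'})-E(w_\gamma)=\int\big(\tilde f_X(\gamma')-\tilde f_X(\gamma)\big)\,dX \tag{4.4}
$$

*whenever $\gamma'-\gamma$ has compact support. In regime (W), $\tilde f_X-\tilde f_X^\circ$ is $\kappa$ times a regular family.*

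*Proof.* Call two families *equivalent* if they give the same right-hand side in (4.4). The family

$$
f_X(\gamma)=\sum_x\chi(X_x-X)E_x(w_\gamma)
$$

satisfies (4.4). It is regular, because the sum has $O(\varepsilon^{-2})$ terms. Relabeling the atoms and translating the whole bilayer give two symmetries:

$$
f_X(\gamma+R)=f_X(\gamma)\quad(R\in\mathcal R_1\times\mathcal R_2),\qquad f_{X+t}\big(\gamma(\cdot-t)+(t,t)/\varepsilon\big)=f_X(\gamma).
$$

By the first, we can expand $f_X(\gamma+c)=\sum_gf_X^g(\gamma)e^{ig\star c}$. The second becomes

$$
e^{ik_g\cdot t}f^g_{X+t}(\gamma(\cdot-t))=f_X^g(\gamma).
$$

Differentiating at $t=0$, we obtain

$$
ik_gf^g_X(\gamma)=(f_X^g)'(\gamma)[\nabla\gamma]-\nabla_Xf_X^g(\gamma). \tag{4.5}
$$

The last term is equivalent to zero. By Fubini's theorem and $\int\chi=1$, the $\mathbb R^2$-valued family $f_X'(\gamma)[\nabla\gamma]$ is equivalent to the regular family

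$$
h_X(\gamma)=\int f_Y'(\gamma)[\chi(\cdot-X)\nabla\gamma]\,dY .
$$

The same holds for their Fourier coefficients in $c$.

For compactly supported $\zeta$, the integral $\int f_Y'(\gamma)[\zeta]\,dY$ is the first variation of $E(w_\gamma)$. It vanishes when $\gamma$ is constant, because $w^c$ is an equilibrium. The direction $\chi(\cdot-X)\nabla\gamma$ also vanishes when $\gamma$ is constant. Hence both $h_X$ and $h_X'$ vanish at all constants. The same is then true of the Fourier coefficients $h_X^g$.

It remains to treat $g=0$. The functional $f_X^0$ is invariant under adding constants to $\gamma$, and it is covariant under translations. Thus $f_X^0(0)$ is a constant, and $(f_X^0)'(0)[\zeta]=\mathsf d(\zeta(X+\cdot))$ for a compactly supported distribution $\mathsf d$ that annihilates constants. For compactly supported $\zeta$, the integral of this expression over $X$ is $\mathsf d(\int\zeta)=0$. Both terms are therefore equivalent to zero. We set

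$$
\tilde f_X(\gamma)=f_X^0(\gamma)-f_X^0(0)-(f_X^0)'(0)[\gamma]+\sum_{g\ne0}\frac{k_g\cdot h_X^g(\gamma)}{i|k_g|^2}.
$$

The $h_X^g$ and their derivatives decay like any prescribed power of $|g|$, since $h_X$ is regular. By (3.5), the series converges to a regular family. By (4.5), $\tilde f_X$ is equivalent to $f_X$. It vanishes to second order at every constant. The construction is linear in $f_X$, which gives the last claim. ∎

Fix an $n$ that serves for three derivatives of all the families above. A *modulation* is a pair $W=(\gamma,\psi)$, where $\|\nabla\gamma\|_{C^n}\le1/2$ and $\psi$ is a lattice function with $|\psi|\le1$. We call $(c,0)$ a *constant* modulation. Put $w[W]=w_\gamma+\psi$ and

$$
r_x(W)=F_x(w_\gamma)\cdot\psi(x)+E_x(w_\gamma+\psi)-E_x(w_\gamma)-E_x'(w_\gamma)[\psi].
$$

For $i\in\mathbb Z^2$, define

$$
I_i(W)=\int\chi(X-i)\tilde f_X(\gamma)\,dX+\sum_x\chi(X_x-i)\,r_x(W),
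$$

$$
[W]_i=\|\nabla\gamma\|_{C^n(B(i,L))}+\|\psi\|_{\{x:|X_x-i|<L\}},\qquad\|W\|_\infty=\|\gamma\|_{C^{n+1}}+\|\psi\|_\infty .
$$

**Lemma 4.3.** *If $W'-W$ has compact support, then*

$$
E(w[W'])-E(w[W])=\sum_i\big(I_i(W')-I_i(W)\big). \tag{4.6}
$$

*Moreover:*

1. *$|I_i(W)|\le C[W]_i^2$.*
2. *If $\|W\|_\infty$ is small, then $2I_i(W)$ and $I_i'(W)[W]$ both equal $I_i''(0)[W,W]+O(\|W\|_\infty[W]_i^2)$.*
3. *In regime (W), $|I_i(W)-I_i^\circ(W)|\le C|\kappa|[W]_i^2$.*

*Proof.* In the difference (4.6), the terms $F_x\cdot\psi(x)$ and $E_x'[\psi]$ cancel after summation over $x$. So (4.6) follows from (4.4).

Write $\gamma=c+\zeta$, where $c=\gamma(X)$ in the case of $\tilde f_X$ and $c=\gamma(X_x)$ in the case of $r_x$. The local $C^n$ norm of $\zeta$ is at most $C[W]_i$. Let $\mathsf F_x(\gamma)=F_x(w_\gamma)$, which vanishes at constants. Taylor's formula at the constant field $tc$ gives

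$$
t^{-2}\tilde f_X(t\gamma)=\int_0^1(1-s)\tilde f_X''(tc+st\zeta)[\zeta,\zeta]\,ds,
$$

$$
t^{-2}r_x(tW)=\int_0^1\Big(\mathsf F_x'(tc+st\zeta)[\zeta]\cdot\psi(x)+(1-s)E_x''(w_{t\gamma}+st\psi)[\psi,\psi]\Big)ds .
$$

By (4.3), the first term in the last line is at most $C\varepsilon[W]_i\big(\varepsilon|P\psi(x)|+|D\psi(x)|\big)$. The second is at most $C\sum(|D\psi|^2+\varepsilon^2|P\psi|^2)$, summed over the sites that interact with $x$. Summing over $O(\varepsilon^{-2})$ sites at $t=1$ proves (1).

Differentiating these formulas in $t$, or differentiating the cutoff $\chi(X_x-i)$, gives the same bounds with an extra factor $C\|W\|_\infty$. Thus $I_i(tW)=t^2q(t)$ with $|q'(t)|\le C\|W\|_\infty[W]_i^2$ on $[0,1]$. Since $I_i''(0)[W,W]=2q(0)$ and $I_i'(W)[W]=2q(1)+q'(1)$, this proves (2).

Subtracting the $\circ$ versions at $t=1$ gives an extra factor $C|\kappa|$, which proves (3). ∎

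### 4.3 Decomposition of configurations

Let $\delta$ be small. We consider configurations $w$ of two kinds:

- **(T)** $\|w-w^0\|_\infty\le\delta$, in either regime;
- **(S)** $\|Dw\|_\infty\le\delta$, in regime (W) with $|\kappa|\le\delta$.

Let $S_i=\{x:|\varepsilon y(x)-i|<L_1\}$. We fix $L_1$ so large that (4.1) applies to $S_i\cap S_{i'}$ whenever $|i-i'|\le2$. In case (S) this is possible because the piecewise affine interpolation of $y$ on each layer is a bi-Lipschitz homeomorphism of the plane. The local distance to the sliding family is

$$
d_i=\min_c\|w-w^c\|_{S_i},\qquad\bar d_i^{\,2}=\sum_{|i'-i|\le L}d_{i'}^2 .
$$

If all $d_i$ vanish, then (4.1) on the overlaps shows that $w=w^c$ for a single $c$. We also put

$$
\ell_i(\phi)=\min_b\|\phi-Z^0b\|_{S_i}.
$$

**Lemma 4.4.** *In both cases there is a modulation $W=(\gamma,\psi)$ with*

$$
w=w[W],\qquad[W]_i\le C\bar d_i,\qquad\|\nabla\gamma\|_{C^n}+\|\psi\|_\infty\le C\delta .
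$$

*If $w$ is a finite perturbation of $w^c$, then $W-(c,0)$ has compact support. In case (T), we also have $\|W\|_\infty\le C\delta$, and $\phi(x)=Z^0(x)\gamma(\varepsilon x)+\psi(x)$ satisfies*

$$
d_i\le C\ell_i(\phi)+C\delta\,\bar d_i. \tag{4.7}
$$

*Proof.* Let $c^{(i)}$ minimize $|w-w^c|_{S_i}$. By (4.1), $|c^{(i)}-c|\le C|w-w^c|_{S_i}$ for every $c$. Using (4.1) again,

$$
\|w-w^{c^{(i)}}\|_{S_i}\le Cd_i,\qquad|c^{(i)}-c^{(i')}|\le C(d_i+d_{i'})\quad\text{for }|i-i'|\le2 .
$$

In case (T) we have $|c^{(i)}|\le C\delta$. In case (S) we have $d_i\le C\delta$, as one sees by taking $c_j$ to be a value of $Pw$ on $S_i\cap\mathcal R_j$. So in both cases $|w-w^{c^{(i)}}|\le C\delta$ on $S_i$, and neighboring $c^{(i)}$ differ by at most $C\delta$.

Put $\gamma=\sum_i\chi(\cdot-i)c^{(i)}$ and $\psi=w-w_\gamma$. On a fixed ball around $i$, the $C^{n+1}$ norm of $\gamma-c^{(i)}$ is at most $C\min(\delta,\bar d_i)$. The contraction principle gives

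$$
|X_x-\varepsilon y(x)|\le2\varepsilon\,|Pw(x)-\gamma_j(\varepsilon y(x))|\le C .
$$

On $S_i$, write $\psi=(w-w^{c^{(i)}})+(w^{c^{(i)}}-w_\gamma)$. The bounds on $\psi$ now follow from (4.3) and the derivative bounds for $w_\gamma$. If $w$ is a finite perturbation of $w^c$, then $c^{(i)}=c$ for all but finitely many $i$, which gives the statement about supports.

For (4.7), let $b$ minimize $|\phi-Z^0b|_{S_i}$. The linearized form of (4.1) gives

$$
\|\phi-Z^0b\|_{S_i}\le C\ell_i(\phi),\qquad|b|\le C\delta,\qquad|b-c^{(i)}|\le C|\phi-Z^0c^{(i)}|_{S_i}\le C\bar d_i .
$$

We have

$$
w-w^b=(\phi-Z^0b)+\big(w_\gamma-w^b-Z^0(\gamma(\varepsilon\,\cdot)-b)\big).
$$

The derivative of $\gamma\mapsto w_\gamma$ at $0$ is $\zeta\mapsto Z^0\zeta(\varepsilon\,\cdot)$. By Taylor's formula, the last bracket has norm at most $C\delta\|\gamma-b\|_{C^n(B(i,L))}\le C\delta\bar d_i$. ∎

### 4.4 Proofs of main theorems

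*Proof of* (b), (c) *and* (d) *in both regimes.* We write the proofs of (b) and (c) for $c=0$. For general $c$, one replaces $\gamma$ by $c+\gamma$, $Z^0$ by $Z^c$, and $\varepsilon x$ by $\varepsilon(x+c_j)$. The constants do not change.

Let $W$ and $\phi$ be as in Lemma 4.4. Let $W'=(\gamma',\psi')$ be any compactly supported modulation, and put $\phi'=Z^0\gamma'(\varepsilon\,\cdot)+\psi'$. We differentiate (4.6) twice along $tW'$ and use that $w^0$ is an equilibrium. Together with Lemma 4.1, this gives

$$
\sum_iI_i''(0)[W',W']=E''(w^0)[\phi',\phi']\ge\alpha\sum_i\ell_i(\phi')^2. \tag{4.8}
$$

**(b)** Here $W$ has compact support. Lemma 4.3, (4.7) and (4.8) give

$$
E(w)-E(w^0)=\sum_iI_i(W)\ge(\alpha-C\delta)\sum_id_i^2 .
$$

For small $\delta$, this is positive unless $w=w^{c'}$ for some $c'$. Since $w$ is a finite perturbation of $w^0$, (4.1) then forces $c'=0$.

**(c)** Let $\eta\in C_c^\infty(\mathbb R^2;[0,1])$. Put

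$$
\eta_i=\eta(i),\qquad\omega_i=\|\nabla\eta\|_{C^n(B(i,L))},\qquad\eta W=(\eta\gamma,\eta(\varepsilon\,\cdot)\psi).
$$

In two dimensions, logarithmic cutoffs allow us to take $\eta=1$ on any given ball with $\sum_i\omega_i^2$ arbitrarily small. Since $w$ is an equilibrium, (4.6) implies

$$
\sum_iI_i'(W)[\eta^2W]=0. \tag{4.9}
$$

In terms that contain $\omega_i$, we allow constants to depend on $\varepsilon$. For fixed $\varepsilon$, the $\bar d_i$ are bounded, and the $I_i$ have uniformly bounded second derivatives in the norm $\|\cdot\|_\infty$ localized near $i$. In that norm, $W$ is within $C_\varepsilon\bar d_i$ of a constant. Since $I_i'$ vanishes at all constants, $I_i''(0)$ annihilates constants. The linear functionals $I_i'(W)$ and $I_i''(0)[W,\cdot]$ therefore have norm at most $C_\varepsilon\bar d_i$. Consequently, both

$$
I_i'(W)[\eta^2W]-\eta_i^2I_i'(W)[W]\qquad\text{and}\qquad I_i''(0)[\eta W,\eta W]-\eta_i^2I_i''(0)[W,W]
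$$

are bounded by

$$
C_\varepsilon\omega_i(\eta_i\bar d_i+\omega_i)\le\delta\eta_i^2\bar d_i^{\,2}+C_{\varepsilon,\delta}\,\omega_i^2 .
$$

Combining this with (4.9), Lemma 4.3(2), and (4.8) for $W'=\eta W$, we obtain

$$
\alpha\sum_i\ell_i(\eta(\varepsilon\,\cdot)\phi)^2\le C\delta\sum_i\eta_i^2\bar d_i^{\,2}+C_{\varepsilon,\delta}\sum_i\omega_i^2 .
$$

We also have

$$
\eta_i\ell_i(\phi)\le\ell_i(\eta(\varepsilon\,\cdot)\phi)+C_\varepsilon\omega_i,\qquad\sum_i\eta_i^2\bar d_i^{\,2}\le C\sum_i\eta_i^2d_i^2+C_\varepsilon\sum_i\omega_i^2 .
$$

With (4.7), these inequalities give

$$
(\alpha-C\delta)\sum_i\eta_i^2d_i^2\le C_{\varepsilon,\delta}\sum_i\omega_i^2 .
$$

The constants on the left are independent of $\beta$, so we can fix $\delta<\alpha/C$ independently of $\beta$. Using logarithmic cutoffs, we conclude that all $d_i$ vanish. Hence $w=w^{c'}$.

**(d)** Let $\tilde w^c$ be the configurations generated by $\tilde u$. For almost every $c$, apply (b) to the configuration that equals $\tilde w^c$ for $|x|\le R$ and $w^c$ elsewhere. Averaging over $c$ in a fundamental domain of $\mathcal R_1\times\mathcal R_2$ gives

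$$
0\le\frac{\pi R^2}{|\det A_1\det A_2|}\big(\mathcal E(\tilde u)-\mathcal E(u)\big)+O(R).
$$

Thus $\mathcal E(\tilde u)\ge\mathcal E(u)$.

If $\tilde u$ is critical, then $\tilde w^c$ is an equilibrium for almost every $c$. By (c), $\tilde w^c=w^{c+b(c)}$ for some $b(c)\in\mathbb R^4$. The translations by $\mathcal R_j$ act ergodically on $\mathbb T_j$, since $\mathcal R_1^*\cap\mathcal R_2^*=\{0\}$. Averaging over each layer shows that, almost everywhere, $b_j(c)$ is the mean of $P(\tilde u_j-u_j)$. So $b$ is constant and $\tilde u=T_bu$. ∎

This completes the proof of Theorem 2.3.

*Proof of Theorem 2.6.* It remains to characterize the ground states.

*Step 1: each $w^c$ is a $\delta$-ground state.* Let $w$ be a finite perturbation of $w^c$ with $\|Dw\|_\infty\le\delta$. Take $W$ from Lemma 4.4, and let $w^\circ(x)=\gamma_j(X_x)+\psi(x)$. Then $w^\circ-c$ is finitely supported and $\|Dw^\circ\|_\infty\le C\delta$. By (4.6) for the uncoupled layers, (2.1), and Taylor's formula,

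$$
\sum_iI_i^\circ(W)=\sum_xV_j(Dw^\circ(x))\ge\frac{\alpha_0}4\sum_x|Dw^\circ(x)|^2 .
$$

For a given $i$, let $b_j$ be a value of $Pw^\circ$ on $S_i\cap\mathcal R_j$. Then $|\gamma(X_x)-b|\le C\bar d_i$ near $S_i$, so

$$
w-w^b=w^\circ-b+O(|\kappa|\bar d_i)
$$

there. The discrete Poincaré inequality gives $\sum d_i^2\le C\sum|Dw^\circ|^2+C\kappa^2\sum d_i^2$. By Lemma 4.3(3), for small $\kappa$,

$$
E(w)-E(w^c)=\sum_iI_i(W)\ge\alpha\sum_id_i^2. \tag{4.10}
$$

Also $\|Dw^c\|_\infty\le C|\kappa|\le\delta'$, once $\delta'$ is fixed and $\kappa_0$ is small.

*Step 2: there are no others.* Let $w$ be a $\delta$-ground state with $\|Dw\|_\infty\le\delta'$, and let $|\kappa|\le\delta'$. Apply Lemma 4.4 with $\delta'$ in place of $\delta$. The field $\gamma$ is bounded because $w$ is. If $\delta'/\delta$ is small, then $w[\eta W]$ and $w[(1-\eta)W]$ have strain at most $\delta$ for every cutoff $\eta$ with $\sup_i\omega_i$ small in terms of $w$.

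From now on, constants may depend on $w$. Let $\Sigma(R)=\sum_{|i|\le R}d_i^2$. Let $\ell$ be large, and suppose that $\eta=1$ on $B(0,R+\ell)$ and $\eta=0$ outside $B(0,R'-\ell)$. We apply (4.10) to $w[\eta W]$, which has the same $d_i$ as $w$ for $|i|\le R$. We then compare $w$ with its finite perturbation $w[(1-\eta)W]$. This gives

$$
\alpha\Sigma(R)\le\sum_iI_i(\eta W)\le\sum_i\big(I_i(\eta W)+I_i((1-\eta)W)-I_i(W)\big).
$$

By locality, the last summand vanishes unless $R+\ell/2<|i|<R'-\ell/2$. Lemma 4.3(1) yields

$$
\Sigma(R)\le C\big(\Sigma(R')-\Sigma(R)\big)+C\sum_i\omega_i^2. \tag{4.11}
$$

We now use hole filling [21]. Take $R'=R+3\ell$ and a cutoff with $\omega_i\le C/\ell$. For some $q<1$, (4.11) becomes

$$
\Sigma(R)\le q\,\Sigma(R+3\ell)+C(1+R/\ell).
$$

Iterate this with $\ell$ fixed, starting from $R=\ell$, and use $\Sigma(R)\le CR^2$. We obtain

$$
\Sigma(\ell)\le C\sum_{p\ge0}q^p(2+3p),
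$$

uniformly in $\ell$. Hence $\Sigma(\infty)<\infty$. Logarithmic cutoffs in (4.11) now give $\Sigma(R)\le C(\Sigma(\infty)-\Sigma(R))$. Letting $R\to\infty$, we find that all $d_i$ vanish, so $w=w^c$ for some $c$. ∎

## Appendix A. Measure of the excluded angles

*Proof of Proposition 2.4.* The matrix $\Psi(\varepsilon)=A_1^TA_2^{-T}=I+\varepsilon\Theta^TA_2^{-T}$ has an invertible derivative at $0$. If $\alpha$, $K$ and $\varepsilon$ are small, then

$$
\operatorname{dist}(\Psi n,\mathbb Z^2)=|\Psi n-n|\ge K\varepsilon\qquad\text{for }0<|n|\le\alpha/\varepsilon .
$$

For $\varepsilon<t$, the Diophantine inequality can therefore fail only when $|n|>\alpha/t$.

For such $n$ and small $t$, one coordinate of $\Psi(\varepsilon)n$ has a derivative of modulus comparable to $|n|$ throughout $[0,t]$. This coordinate comes close to $O(t|n|)$ integers. It stays within $Kt|n|^{-\tau}$ of each on a set of measure $O(t|n|^{-\tau-1})$. The excluded measure is thus at most

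$$
Ct^2\sum_{|n|>\alpha/t}|n|^{-\tau}\le Ct^\tau .
$$

The same monotonicity, applied to $A_2^{-1}A_1n$, shows that $\mathcal R_1\cap\mathcal R_2\ne\{0\}$ for only countably many small $\varepsilon$. ∎

## Appendix B. Stable continuum solutions

*Proof of Lemma 3.4.* The long-wave limit of (2.1) gives Gårding's inequality

$$
Q_k^0(f)\ge\alpha\|f\|_*^2-C\|Pf\|_{L^2}^2\qquad(k\in\mathcal K).
$$

We first show that $Q_k^0(\psi)\ge\alpha\|\psi\|_*^2$ when $P\psi$ has mean zero. Otherwise there are $k_l\to k$ and $\psi_l\rightharpoonup\psi$ with $\|\psi_l\|_*=1$ and $Q^0_{k_l}(\psi_l)\to0$. The nonnegative form $Q_k^0$ is weakly lower semicontinuous, so $Q_k^0(\psi)=0$. Stability forces $\psi=0$, because $PZ_c$ has mean $c$. Then $P\psi_l\to0$ in $L^2$, which contradicts Gårding's inequality.

Now let $f=Z_c+\psi$. Since $Pf$ has mean $c$, stability gives $Q_k^0(f)\ge\alpha|k|^2|c|^2$. The smooth function $k\mapsto Q_k^0(Z_c)$ is nonnegative and vanishes at $0$, so it is at most $C|k|^2|c|^2$. Therefore

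$$
\alpha\|\psi\|_*^2\le Q_k^0(\psi)\le2Q_k^0(f)+2Q_k^0(Z_c)\le CQ_k^0(f).\qquad∎
$$

*Proof of Proposition 2.5.* (1) Consider pairs $(a,p)\in H^{s+2}\times H^{s+1}$, with $s$ large and with $a_1$, $a_2$ of mean zero. We impose the Euler–Lagrange equation modulo constants in $\mathbb R^4$. Its linearization at $\lambda=0$, $U=0$ is invertible by (2.1). The implicit function theorem gives $U^0=O(\lambda)$ whose residual is a constant $c\in\mathbb R^4$. Sliding invariance gives $\langle c,Z_c\rangle=0$, so $c=0$. Elliptic regularity shows that $U^0$ is smooth.

Let $k$ lie in the Voronoi cell of $\mathcal R^*_{\mathcal M}$, and let $P\psi$ have mean zero. By the remark after Lemma 3.1, we can write $Q_k^0(Z_c+\psi)$ as on the right-hand side of (3.10). It then differs from its value at $\lambda=0$ by $O(\lambda)(|k|^2|c|^2+\|\psi\|_*^2)$. At $\lambda=0$ it is at least $\alpha(|k|^2|c|^2+\|\psi\|_*^2)$, by (2.1). Hence $U^0$ is stable for small $\lambda$.

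(2) Here $\Theta$ is a rotation by a right angle. Up to a null Lagrangian, the elastic energy density in the variable $z$ is

$$
\tfrac\mu2|\nabla a_j|^2+\tfrac{\mu'}2(\operatorname{curl}a_j)^2,\qquad\mu,\mu'>0 .
$$

Solve $\frac\mu4(h')^2=\Phi_1(h)+e$ with $h'>0$. As $e$ increases from $-\min\Phi_1$ to $\infty$, the time that $h$ needs to advance by $1$ decreases from $\infty$ to $0$. We can therefore arrange that $h(t+1)=h(t)+1$. Then $\frac\mu2h''=\Phi_1'(h)$, and

$$
a_1=-a_2=\tfrac12\big(h(z_1)-z_1,\ h(z_2)-z_2\big)
$$

is a curl-free critical point.

In $Q_k^0$, drop the nonnegative curl terms and use the variables $f_1\pm f_2$. Write $\nabla^k=\nabla+i\Theta k$. The sum contributes $\frac\mu2\int|\nabla^k(f_1+f_2)|^2$. The $l$-th component $f$ of the difference contributes

$$
\int\Big(\tfrac\mu2|\nabla^kf|^2+\Phi_1''(h(z_l))|f|^2\Big)dz=\tfrac\mu2\int h'(z_l)^2\,\big|\nabla^k(f/h'(z_l))\big|^2dz .
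$$

Since $h'$ is bounded above and below by positive constants, this gives the inequality in Definition 2.2. It also shows that the kernel at $k=0$ has dimension at most four, so the kernel consists of the sliding modes. ∎

## Appendix C. The Nash–Moser iteration

*Proof of Proposition 3.7.* We use the classical scheme with an approximate right inverse [23], and check that the constants are uniform. Put $U^{(0)}=U^\star+h(U^\star)$. By (3.2) and (3.11),

$$
\|U^{(0)}-U^\star\|_n\le C_n\beta,\qquad\|\mathcal F(U^{(0)})\|_0\le C\beta^2=:t_0^{-60\sigma}.
$$

Let $\Pi_t$ be the projection onto frequencies $|G|\le t$, and define

$$
t_{l+1}=t_l^{4/3},\qquad h_l=h(U^{(l)}),\qquad U^{(l+1)}=U^{(l)}+\Pi_{t_l}h_l .
$$

We prove by induction that $U^{(l)}$ satisfies (3.1) and that $\|\mathcal F(U^{(l)})\|_0\le t_l^{-60\sigma}$. Assume this up to step $l$.

For $p\le l$ and $n\ge2\sigma$, (3.2) and (3.11) give $\|h_p\|_{n-2\sigma}\le C_n(1+\|U^{(p)}\|_n)$. Hence

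$$
1+\|U^{(p+1)}\|_n\le C_nt_p^{2\sigma}\big(1+\|U^{(p)}\|_n\big).
$$

We have $\prod_{p<l}t_p\le t_l^3$, and $C_n^l\le C_n't_l^\sigma$ as soon as $t_0\ge2$. Therefore, for every $n$,

$$
\|U^{(l)}\|_n+\|\mathcal F(U^{(l)})\|_n\le C_nt_l^{7\sigma}.
$$

Interpolating between $H^0$ and $H^{10n}$ gives $\|\mathcal F(U^{(l)})\|_n\le C_nt_l^{-53\sigma}$. Then (3.11) yields

$$
\|h_l\|_n\le C_nt_l^{-46\sigma}\qquad\text{for every }n. \tag{C.1}
$$

Using (C.1) with $n=47\sigma$ for the truncation error, we obtain

$$
\|\mathcal F(U^{(l+1)})\|_0\le C\big(\|\mathcal F(U^{(l)})\|_\sigma^2+\|h_l\|_\sigma^2+\|(I-\Pi_{t_l})h_l\|_\sigma\big)\le Ct_l^{-92\sigma}.
$$

For small $\beta$, this is at most $t_l^{-80\sigma}=t_{l+1}^{-60\sigma}$. Moreover,

$$
\sum_{p\le l}\|h_p\|_n\le C_nt_0^{-46\sigma}\le C_n\beta,
$$

so (3.1) persists. This closes the induction. By (C.1), the iterates converge in every $H^n$ to a solution with the stated bounds. ∎
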